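\documentclass[11pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red,urlcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{properties}[equation]{Properties}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

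\title[A local $Tb$ theorem with sharp kernel conditions]{A local $Tb$ theorem for square functions with sharp kernel conditions in arbitrary metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local $Tb$ theorem for square functions, with test measures, for upper doubling measures on any separable metric space. Geometric doubling is not assumed. The conditions on the smoothness and on the decay of the kernel are both optimal, and the first is weaker than the Dini condition. This extends theorems of Grau de la Herr\'an and Mourgoglou and of Martikainen, Mourgoglou and Vuorinen.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, statement of results, history}

A $Tb$ theorem deduces the boundedness of an operator from its action on a non-degenerate function $b$. The first results of this kind are due to McIntosh and Meyer \cite{McM} and to David, Journ\'e and Semmes \cite{DJS}. In the local versions, introduced by Christ \cite{Ch}, the test function may change from one cube or ball to the next. For singular integrals, rough test functions were treated by Hyt\"onen and Nazarov \cite{HN}, and test measures in geometrically doubling metric spaces by Merlo, Mourgoglou and Puliatti \cite{MMP}.

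For square functions the subject goes back to \cite{CJ}, \cite{Se} and the solution of the Kato problem \cite{AHLMT}. Hofmann \cite{H} allowed test functions in $L^p$, $p>1$, and Grau de la Herr\'an and Mourgoglou \cite{GM} proved such a theorem in domains with Ahlfors-David regular ($ADR$) boundaries; see also \cite{HMMM} and \cite{GH}. Non-doubling measures were studied in \cite{MMO}, \cite{LM} and \cite{MM}. The most general testing conditions that we know of are those of Martikainen, Mourgoglou and Vuorinen \cite{MMV1}, \cite{MMV2}. They test on measures, in a weak type sense and outside an exceptional set, and work with H\"older continuous kernels and measures of polynomial growth on closed subsets of Euclidean space.

We go beyond \cite{GM} and \cite{MMV2} in three respects.

\begin{enumerate}
\item \emph{The kernel.} We allow any modulus of continuity $\omega$ and any decay $\gamma$ with
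\begin{equation}\label{integrals}
\int_0^1\frac{\omega(t)}{\sqrt{\log (e/t)}}\,\frac{dt}{t}<\infty,\qquad
\int_0^1\gamma(t)\sqrt{\log (e/t)}\,\frac{dt}{t}<\infty ,
\end{equation}
and we show that neither condition can be relaxed, even for Lebesgue measure on the line. For instance, $\omega(t)=(\log(e/t))^{-s}$ is allowed exactly when $s>1/2$, whereas the Dini condition requires $s>1$. For comparison, Dini or log-Dini conditions are used for intrinsic square functions in \cite{ZK}, and the $T1$ theorem for singular integrals has recently been proved under the Dini condition by K. Li \cite{Li}.

\item \emph{The space.} The measure may be any upper doubling measure on any separable metric space. We drop the geometric doubling hypothesis on which the metric $Tb$ theorems of \cite{HM} and \cite{MMP} rest. In particular, the bounds do not depend on any ambient dimension.

\item \emph{The test measures.} They need not be supported in the ball. The square function is tested at one level, on one set, which may be an arbitrarily small fixed portion of the ball. The resulting condition is necessary and sufficient. We also show that the theorem of \cite{GM} is false for $p=1$.
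\end{enumerate}

The precise statements are Theorems \ref{main}, \ref{adr} and \ref{sharp}. They do not cover the matrix-valued test functions or the kernels without pointwise bounds of \cite{GH}. Nor do they cover vertical square functions with no regularity in the first variable, for which see \cite{LM}.

The main theorem is proved without dyadic cubes. We use instead a random walk whose steps grow geometrically. Read backwards, it yields a martingale whose increments control the oscillation between \emph{all} nearby points, and this is what replaces random dyadic grids. Several ingredients are borrowed. Reversed martingales built from Markov operators go back to Rota \cite{R}, and our substitute for the Calder\'on-Zygmund decomposition is modelled on the filling scheme of Chacon and Ornstein \cite{CO}. The splitting of Coifman and Meyer \cite{CM} and the stopping time for accretivity play the same role as in \cite{H} and \cite{GM}. Reducing a local $Tb$ theorem to a big piece and a good-$\lambda$ inequality is the strategy of \cite{MMV1}, based on \cite{T2}, and testing at one level appears in \cite{HN} and \cite{MMP}. Grouping $N$ scales at a cost of $\sqrt N$ is familiar from \cite{GHy}. A different non-doubling Littlewood-Paley theory without random grids, in Euclidean space, is due to Tolsa \cite{T1}.

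\section{Notation and Preliminaries}

\begin{list}{\labelitemi}{\leftmargin=1em}
\item Constants $c,C>0$, and those implicit in $\lesssim$ and $\approx$, depend only on the constants in the hypotheses.
\item $(E,d)$ is a separable metric space. Balls $B=B(x,r)$ are open, $r(B)=r$ and $tB=B(x,tr)$. All sets, functions and measures are Borel.
\item $r_k:=4^k$ for $k\in\Z$.
\item $\HH$ is a separable Hilbert space, with norm $|\cdot|$.
\item ``$|\nu|\le C\mu$ on $G$'' means that $|\nu|(F)\le C\mu(F)$ for all $F\subset G$.
\end{list}

\begin{definition}
Following \cite{Hy}, a measure $\mu$ on $E$ is {\tt upper doubling} if there is a function $V:E\times(0,\infty)\to(0,\infty)$, non-decreasing in the second variable, such that
\[
\mu(B(x,r))\le V(x,r),\qquad V(x,2r)\le C_VV(x,r),\qquad V(y,r)\le C_VV(x,r)\ \text{ if } d(x,y)\le r.
\]
We fix $\beta>C_V^6$ and call a ball $B$ {\tt doubling} if $0<\mu(64B)\le\beta\mu(B)$.
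\end{definition}

The basic examples are $V(x,r)=Cr^m$, and $V(x,r)=\mu(B(x,r))$ for a doubling measure.

\begin{definition}
A positive sequence $(c_l)_{l\ge0}$ is {\tt admissible} if $c_{l+1}\le c_l\le2c_{l+1}$ for all $l$. Given admissible sequences $(\gamma_l)$ and $(\omega_l)$, put
\[
A_j(x,y):=\frac{1_{B(x,r_j)}(y)}{V(x,r_j)},\qquad P_k(x,y):=\sum_{l\ge0}\gamma_lA_{k+l}(x,y),
\]
and write $A_j$, $P_k$ also for the corresponding integral operators with respect to $\mu$. A {\tt $(\gamma,\omega)$-kernel} is a family $s_k:E\times E\to\HH$, $k\in\Z$, such that for all $l\ge0$
\begin{align}
|s_k(x,y)|&\le P_k(x,y),\label{K1}\\
|s_k(x,y)-s_k(x,y')|&\le\omega_lP_k(x,y)\quad\text{if } d(y,y')\le r_{k-l},\label{K2}\\
|s_k(x,y)-s_k(x',y)|&\le\omega_lP_k(x,y)\quad\text{if } d(x,x')\le r_{k-l}.\label{K3}
\end{align}
For a measure $\nu$ and $I\subset\Z$ we set
\[
\theta_k\nu(x):=\int s_k(x,y)\,d\nu(y),\qquad S_I\nu:=\Big(\sum_{k\in I}|\theta_k\nu|^2\Big)^{1/2},\qquad S:=S_\Z,\qquad S^r:=S_{\{k:\,r_k\le r\}}.
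\]
Functions $f$ are identified with the measures $f\mu$.
\end{definition}

The discrete form of \eqref{integrals} is
\begin{equation}\label{sums}
\sum_{l\ge0}\frac{\omega_l}{\sqrt{l+1}}<\infty,\qquad\sum_{l\ge0}\gamma_l\sqrt{l+1}<\infty.
\end{equation}
Admissibility is only a normalization. A non-zero, non-increasing sequence $(c_l)$ has the admissible majorant $\max_{i\le l}2^{i-l}c_i$, and passing to it preserves \eqref{sums}. Vertical square functions with a continuous parameter are included by taking $\HH=L^2((1/4,1],dt/t)$. Conical ones are treated in Section \ref{sec.4}.

\begin{properties}
Assume \eqref{sums}. By Schur's test, $A_j$ and $P_k$ are uniformly bounded on $L^p(\mu)$ for $1\le p\le\infty$. If $d(x,x'),d(y,y')\le r_k$, then $A_{k+l}(x',y')\lesssim A_{k+l+1}(x,y)$, and therefore
\begin{equation}\label{stable}
P_k(x',y')\lesssim P_k(x,y).
\end{equation}
Monotonicity of $\omega_l$ gives the first two of the following bounds, and Minkowski's inequality gives the third:
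\begin{equation}\label{conseq}
\sum_{m\ge0}2^{m/2}\omega_{2^m-1}\lesssim1,\qquad\sum_{l\ge0}\omega_l^2\lesssim1,\qquad\sum_{i\ge0}\Big(\sum_{l\ge i}\gamma_l\Big)^2\lesssim1.
\end{equation}
\end{properties}

Our main result is the following.

\begin{theorem}\label{main}
Let $\mu$ be an upper doubling measure on a separable metric space $E$, and let $(s_k)$ be a $(\gamma,\omega)$-kernel with \eqref{sums}. Suppose that there is $C_0$ such that for every doubling ball $B$ there are a complex measure $\nu_B$ and a set $G_B\subset2B$ with
\begin{align}
&|\nu_B|(E)\le C_0\mu(B),\label{Ta}\\
&|\nu_B|\le C_0\mu\ \text{ on } G_B,\qquad S^{r(B)}\nu_B\le C_0\ \text{ on } G_B,\label{Tb}\\
&\re\nu_B(F)\ge C_0^{-1}\mu(B)\quad\text{for every set } F\supset G_B.\label{Tc}
\end{align}
Then $S$ maps $L^1(\mu)$ to $L^{1,\infty}(\mu)$ and is bounded on $L^p(\mu)$ for $1<p<\infty$. The bounds depend only on $C_V$, $\beta$, $C_0$, $p$ and the sums in \eqref{sums}. Conversely, any one of these bounds implies that such $\nu_B$ and $G_B$ exist.
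\end{theorem}

\begin{remark}\label{rem.acc}
Condition \eqref{Tc} holds if $\re\nu_B(E)-|\nu_B|(E\setminus G_B)\ge C_0^{-1}\mu(B)$. For a positive measure it says only that $\nu_B(G_B)\ge C_0^{-1}\mu(B)$, so that most of $\nu_B$ may be singular.
\end{remark}

We now recall the setting of \cite{GM}.

\begin{definition}
Let $E\subset\R^{n+1}$ be closed and $\sigma=\mathcal H^n|_E$. We say that $E$ is $ADR$ if $\sigma(B(x,r))\approx r^n$ for $x\in E$ and $0<r<\diam E$. Put $\Omega=\R^{n+1}\setminus E$ and $\delta(X)=\dist(X,E)$.

By \cite{Ch} (see also \cite[Section 2]{GM}), $E$ has nested partitions into {\tt dyadic cubes} $Q$, one partition for each length $\ell(Q)=2^{-j}\lesssim\diam E$, with the following properties. We have $\diam Q\lesssim\ell(Q)$, each $Q$ contains a set $E\cap B(x_Q,c\ell(Q))$ with $x_Q\in E$, and for some $\eta_0>0$ and all small $\tau$
\begin{equation}\label{thin}
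\sigma(\{x\in Q:\dist(x,E\setminus Q)\le\tau\ell(Q)\})\lesssim\tau^{\eta_0}\sigma(Q).
\end{equation}

Let $\U_Q$ be the union of the Whitney cubes $I$ of $\Omega$ with $\ell(I)/8\le\ell(Q)\le8\ell(I)$ and $\dist(I,Q)\le C\ell(Q)$. Here $C$ is large enough for these regions to cover $\{X\in\Omega:\delta(X)<c\diam E\}$. The {\tt truncated cone} $\Gamma_Q(x)$ is the union of the $\U_{Q'}$ with $x\in Q'\subset Q$. For a kernel $\psi:\Omega\times E\to\mathbb C$ we set
\[
\Theta\nu(X):=\int_E\psi(X,y)\,d\nu(y),\qquad
\mathcal S_Q\nu(x):=\Big(\iint_{\Gamma_Q(x)}|\Theta\nu(Y)|^2\frac{dY}{\delta(Y)^{n+1}}\Big)^{1/2}.
\]
We assume that, for non-decreasing functions $\gamma,\omega:(0,1]\to[0,\infty)$,
\begin{align}
|\psi(X,y)|&\le\gamma\Big(\frac{\delta(X)}{|X-y|}\Big)\frac1{|X-y|^n},\label{psi1}\\
|\psi(X,y)-\psi(X,y')|&\le\omega\Big(\frac{|y-y'|}{\delta(X)}\Big)\,\gamma\Big(\frac{\delta(X)}{|X-y|}\Big)\frac1{|X-y|^n}\quad\text{if } 2|y-y'|\le\delta(X).\label{psi2}
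\end{align}
\end{definition}

\begin{theorem}\label{adr}
Let $E$ be $ADR$, bounded or not, and assume \eqref{psi1}, \eqref{psi2} and \eqref{integrals}. Suppose that for every dyadic cube $Q$ there are a locally finite complex measure $\nu_Q$ on $E$ and a set $G_Q\subset Q$ with
\begin{align}
&|\nu_Q|(B(x_Q,R))\le C_0R^n\quad\text{for } R\ge\ell(Q),\label{Qa}\\
&|\nu_Q|\le C_0\sigma\ \text{ on } G_Q,\qquad\mathcal S_Q\nu_Q\le C_0\ \text{ on } G_Q,\label{Qb}\\
&\re\nu_Q(F)\ge C_0^{-1}\sigma(Q)\quad\text{whenever } G_Q\subset F\subset Q.\label{Qc}
\end{align}
Then
\begin{equation}\label{sfe}
\iint_\Omega|\Theta f(Y)|^2\frac{dY}{\delta(Y)}\lesssim\int_E|f|^2\,d\sigma.
\end{equation}
\end{theorem}

\begin{remark}
The theorem of \cite{GM} has $\gamma(t)=Ct^\alpha$, $\omega(t)=t^\alpha$ and assumes, for some $p>1$, that
\begin{equation}\label{GMhyp}
\Big|\int_Qb_Q\,d\sigma\Big|\gtrsim\sigma(Q),\qquad\int_E|b_Q|^p\,d\sigma+\int_Q(\mathcal S_Qb_Q)^p\,d\sigma\lesssim\sigma(Q).
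\end{equation}
It is a special case of Theorem \ref{adr}. Indeed, we may assume $\int_Qb_Q\,d\sigma>0$. Take $\nu_Q=b_Q\sigma$ and $G_Q=\{x\in Q:|b_Q|+\mathcal S_Qb_Q\le C_0\}$. The inequalities of Chebyshev and H\"older give \eqref{Qa} and $\int_{Q\setminus G_Q}|b_Q|\,d\sigma\lesssim C_0^{1-p}\sigma(Q)$. Hence \eqref{Qc} holds for large $C_0$.
\end{remark}

\begin{theorem}\label{sharp}
Let $E=\R$ with Lebesgue measure and $V(x,r)=2r$.
\begin{itemize}
\item[(i)] Let $(\gamma_l)$ and $(\omega_l)$ be admissible, and suppose that one of the series in \eqref{sums} diverges. Then there is a scalar $(\gamma,\omega)$-kernel for which \eqref{Ta}--\eqref{Tc} hold with $\nu_B=1_{4B}\,dx$ and $G_B=B$, but $S$ is unbounded on $L^2$.
\item[(ii)] There is a kernel $\psi$ on $(\R^2\setminus\R)\times\R$ satisfying the conditions of \cite{GM}, and there are functions $b_Q\ge0$ supported in $Q$ with $\int b_Q=|Q|$ and $\mathcal S_Qb_Q\le C$ on $Q$, such that \eqref{sfe} fails. Thus \eqref{GMhyp} with $p=1$ is not sufficient, and the first condition in \eqref{Qb} cannot be omitted.
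\end{itemize}
\end{theorem}

Theorem \ref{main} is proved in Section \ref{sec.3}. In Section \ref{sec.4} we deduce Theorem \ref{adr} and the main theorem of \cite{MMV2}. Section \ref{sec.5} contains the examples.

\section{Proof of Theorem \ref{main}}\label{sec.3}

The proof passes through the following $T1$ lemma. We write $[a,b]$ for an interval of integers.

\begin{lemma}\label{T1}
Suppose that there are $\eta,C_1>0$ such that, for every doubling ball $B$ and all integers $a\le b$ with $r_b\le r(B)$,
\begin{equation}\label{piece}
\mu(\{x\in2B:S_{[a,b]}1(x)\le C_1\})\ge\eta\mu(B).
\end{equation}
Then $S$ is of weak type $(1,1)$ and is bounded on $L^p(\mu)$ for $1<p<\infty$.
\end{lemma}

We first construct the random walk and prove a weak type estimate for the Coifman-Meyer error term. We then use that estimate twice: to derive \eqref{piece} from the hypotheses of the theorem, and to prove the lemma.

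\subsection{A random walk and the Coifman-Meyer estimate}\label{3.1}

Fix $a\in\Z$. In this subsection the only assumption on $\mu$ is that
\begin{equation}\label{growth}
\mu(B(x,r))\le2V(x,r)\quad\text{for } r\ge r_a.
\end{equation}
For $k\ge a$ define
\[
J_k(x,y):=\frac{1_{\{d(x,y)<r_k\}}}{4\max\{V(x,r_k),V(y,r_k)\}},\qquad
T_kg(x):=g(x)+\int J_k(x,y)\big(g(y)-g(x)\big)\,d\mu(y).
\]
The kernel $J_k$ is symmetric, $J_k\approx A_k$, and $\int J_k(x,y)\,d\mu(y)\le1/2$. So $T_k$ is a Markov operator, symmetric with respect to $\mu$, which stays put with probability at least $1/2$.

Let $(\xi_k)_{k\ge a}$ be the Markov chain in which $\xi_a$ has distribution $\mu$ and the step from $\xi_k$ to $\xi_{k+1}$ is given by $T_k$. Let $\PP$ be the resulting $\sigma$-finite measure on paths, and $\EE$ the integral with respect to $\PP$. Every $\xi_k$ has distribution $\mu$, and almost surely
\begin{equation}\label{dist}
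d(\xi_i,\xi_j)<r_j/3\qquad(a\le i\le j).
\end{equation}
Let $\F_k$ be the $\sigma$-algebra generated by $\xi_k,\xi_{k+1},\dots$ The Markov property and the symmetry of $T_k$ give
\begin{equation}\label{back}
\EE[g(\xi_k)\,|\,\F_{k+1}]=(T_kg)(\xi_{k+1}),\qquad g\in L^1(\mu).
\end{equation}
Given $f\in L^1(\mu)$, put
\[
f_a:=f,\qquad f_{k+1}:=T_kf_k,\qquad M_k:=f_k(\xi_k)=\EE[f(\xi_a)\,|\,\F_k].
\]
Then we have the usual maximal inequalities, the second one for real $f$:
\begin{equation}\label{doob}
\PP\Big(\sup_{k\ge a}|M_k|>\lambda\Big)\le\frac{\|f\|_1}\lambda,\qquad
\EE\Big[f(\xi_a);\ \min_{a\le k\le b}M_k<0\Big]\le0.
\end{equation}
Both follow by splitting the event according to the largest $k\le b$ at which the inequality occurs, since the $k$-th piece lies in $\F_k$.

\begin{proposition}\label{CM}
For all $f\in L^1(\mu)$ and $\lambda>0$, with a constant independent of $a$,
\[
\PP\Big(\sum_{k\ge a}\big|\theta_kf(\xi_a)-\theta_k1(\xi_a)\,M_k\big|^2>\lambda^2\Big)\lesssim\frac{\|f\|_1}\lambda.
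\]
\end{proposition}

\begin{proof}
By linearity we may assume $f\ge0$.

\smallskip
\emph{Step 1: the decomposition.} Put
\[
h_k:=\min\{f_k,\lambda\},\qquad e_k:=f_k-h_k,\qquad u_a:=h_a,\qquad u_{k+1}:=h_{k+1}-T_kh_k.
\]
Since $0\le T_kh_k\le\min\{f_{k+1},\lambda\}$, we have $0\le u_k\le\lambda$. Also $T_ke_k=e_{k+1}+u_{k+1}$. Thus $e_k$ is the excess of $f_k$ over $\lambda$, and $u_{k+1}$ is the part of that excess which is absorbed at the next step.

Write $H_k=h_k(\xi_k)$, $Z_k=e_k(\xi_k)$ and $U_k=u_k(\xi_k)$. By \eqref{back}, for $a\le k\le j$,
\begin{equation}\label{cond}
H_j=\EE\Big[H_k+\sum_{k<i\le j}U_i\,\Big|\,\F_j\Big],\qquad
\EE[Z_k\,|\,\F_j]=Z_j+\sum_{k<i\le j}\EE[U_i\,|\,\F_j].
\end{equation}
In particular $H_j=\sum_{i=a}^j\EE[U_i\,|\,\F_j]$. By \eqref{dist} it follows that
\[
\sum_{i=a}^j\int_{B(x,r_j)}u_i\,d\mu\le\EE[H_j;\ \xi_j\in B(x,2r_j)]\lesssim\lambda V(x,r_j).
\]
Hence
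\begin{equation}\label{pack}
\sum_{i\ge a}\|u_i\|_1\le\|f\|_1,\qquad\sum_{i=a}^jA_ju_i\lesssim\lambda,\qquad\sum_{i=a}^kP_ku_i\lesssim\lambda,
\end{equation}
where the last two bounds hold at every point.

Next let $\Phi_k:=\int h_k(2\lambda-h_k)\,d\mu$, so that $0\le\Phi_k\le2\lambda\|f\|_1$. For $k\le j$, \eqref{cond} gives $\EE[(H_j-H_k)(\lambda-H_j)]\ge0$. Therefore
\[
\EE|H_k-H_j|^2=\EE H_k^2-\EE H_j^2+2\EE[(H_j-H_k)H_j]\le\Phi_j-\Phi_k.
\]
Summing in $k$, we get
\begin{equation}\label{energy}
\sum_{k\ge a}\EE|H_k-H_{k+l}|^2\le2l\,\lambda\|f\|_1\qquad(l\ge1).
\end{equation}

Let $w_j(x):=\int J_j(x,y)|h_j(y)-h_j(x)|\,d\mu(y)$. Because the chain stays put with probability at least $1/2$,
\[
\|w_j\|_2^2\le2\iint J_j(x,y)|h_j(x)-h_{j+1}(y)|^2\,d\mu(x)\,d\mu(y)+\|h_j-h_{j+1}\|_2^2\le2\EE|H_j-H_{j+1}|^2.
\]
Thus
\begin{equation}\label{grad}
\sum_{j\ge a}\|w_j\|_2^2\le4\lambda\|f\|_1.
\end{equation}

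Let $\mathcal G$ be the event that $f_k(\xi_k)\le\lambda$ and $f_{k+1}(\xi_k)\le\lambda$ for all $k\ge a$. At the first time $k$ with $f_{k+1}(\xi_k)>\lambda$, the chain stays put with conditional probability at least $1/2$, and then $M_{k+1}>\lambda$. So \eqref{doob} gives $\PP(\mathcal G^c)\le3\|f\|_1/\lambda$. On $\mathcal G$ we have $e_k(\xi_k)=e_{k+1}(\xi_k)=0$ for all $k$, whence
\begin{equation}\label{onG}
M_k=H_k,\qquad\int J_j(\xi_j,y)e_j(y)\,d\mu(y)\le T_je_j(\xi_j)=u_{j+1}(\xi_j).
\end{equation}
By Chebyshev's inequality it is enough to prove that
\begin{equation}\label{goal}
\EE\Big[\sum_{k\ge a}|\theta_kf(\xi_a)-\theta_k1(\xi_a)H_k|^2;\ \mathcal G\Big]\lesssim\lambda\|f\|_1.
\end{equation}

\smallskip
\emph{Step 2: scales below $r_k$.} Put
\[
D_i:=H_i-\EE[H_i\,|\,\F_{i+1}]=H_i-H_{i+1}+U_{i+1}\quad(i\ge a),\qquad D_i:=0\quad(i<a).
\]
These martingale differences are orthogonal, and $\|D_i\|_2\le\|H_i-H_{i+1}\|_2$. So $\sum_i\|D_i\|_2^2\le2\lambda\|f\|_1$ by \eqref{energy}.

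Fix $k\ge a$, $x\in E$ and a number $\kappa$, and let $\varphi=s_k(x,\cdot)$. Since $f(\xi_a)=H_a+Z_a$,
\begin{align*}
\theta_kf(x)-\kappa\,\theta_k1(x)
&=\EE\Big[\varphi(\xi_a)\sum_{i<k}D_i\Big]+\EE\Big[\varphi(\xi_a)\Big(Z_a-\sum_{a<i\le k}U_i\Big)\Big]+\EE[\varphi(\xi_a)(H_k-\kappa)]\\
&=:\mathrm I_k(x)+\mathrm{II}_k(x)+\mathrm{III}_k(x).
\end{align*}

For $m\ge0$ let $D_{k,m}$ be the sum of the $D_i$ with $2^m\le k-i<2^{m+1}$, and let $j=k-2^m+1$. If the sum contains an index $i\ge a$, then $j>a$ and $\EE[D_{k,m}\,|\,\F_j]=0$. We may then replace $\varphi(\xi_a)$ by $\varphi(\xi_a)-\varphi(\xi_j)$ in $\EE[\varphi(\xi_a)D_{k,m}]$. By \eqref{K2} and \eqref{dist},
\[
|\mathrm I_k|\le\sum_{m\ge0}\omega_{2^m-1}P_kg_{k,m},\qquad g_{k,m}(y):=\EE\big[\,|D_{k,m}|\ \big|\ \xi_a=y\big].
\]
By orthogonality, $\sum_k\|g_{k,m}\|_2^2\le2^m\sum_i\|D_i\|_2^2$. Hence Minkowski's inequality and \eqref{conseq} give
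\begin{equation}\label{I}
\sum_{k\ge a}\|\mathrm I_k\|_2^2\lesssim\lambda\|f\|_1.
\end{equation}

To estimate $\mathrm{II}_k$ we split $Z_a$ according to the time at which it is absorbed. With the convention $0/0=0$, set
\[
R_a:=Z_a,\qquad R_i:=\frac{Z_i}{Z_i+U_i}\,R_{i-1},\qquad W_i:=R_{i-1}-R_i\ge0\qquad(i>a).
\]
By induction and \eqref{cond}, $\EE[R_i\,|\,\F_i]=Z_i$ and $\EE[W_i\,|\,\F_i]=U_i$. Since $Z_a=R_k+\sum_{a<i\le k}W_i$,
\[
\mathrm{II}_k(x)=\sum_{a<i\le k}\EE\big[(\varphi(\xi_a)-\varphi(\xi_i))(W_i-U_i)\big]+\EE[\varphi(\xi_a)R_k].
\]
By \eqref{stable} and \eqref{dist}, $P_k(x,\xi_a)\lesssim P_k(x,\xi_i)$ for $a\le i\le k$. So \eqref{K1} and \eqref{K2} yield
\begin{equation}\label{II}
|\mathrm{II}_k|+|\mathrm{III}_k|\lesssim\sum_{a<i\le k}\omega_{k-i}P_ku_i+P_k\big(e_k+|h_k-\kappa|\big).
\end{equation}
For the first term on the right we argue as for Marcinkiewicz integrals. The Cauchy-Schwarz inequality, \eqref{pack} and \eqref{conseq} give
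\begin{equation}\label{marc}
\sum_{k\ge a}\Big\|\sum_{a<i\le k}\omega_{k-i}P_ku_i\Big\|_2^2\lesssim\lambda\sum_{k\ge a}\sum_{a<i\le k}\omega_{k-i}^2\|P_ku_i\|_1\lesssim\lambda\|f\|_1.
\end{equation}

\smallskip
\emph{Step 3: scales above $r_k$.} It remains to treat
\[
P_k(e_k+|h_k-\kappa|)=\sum_{l\ge0}\gamma_lA_{k+l}(e_k+|h_k-\kappa|).
\]
Fix $l$, put $j=k+l+1$, and let $x,z\in E$ satisfy $d(x,z)<r_j/3$. Let $B=B(x,r_{j-1})$ and $B'=B(x,7r_j/12)$. Then $B'\subset B(z,r_j)$. By \eqref{dist}, $\xi_k\in B$ implies $\xi_j\in B'$, and this in turn implies $\xi_i\in B(x,r_j)$ for $i\le j$. Hence, by \eqref{cond},
\[
\int_Be_k\,d\mu\le\EE[Z_k;\ \xi_j\in B']\le\int_{B(z,r_j)}e_j\,d\mu+\sum_{k<i\le j}\int_{B(x,r_j)}u_i\,d\mu.
\]
Similarly, with $v_{k,j}(y):=\EE[\,|H_k-H_j|\ |\ \xi_k=y]$,
\[
\int_B|h_k-\kappa|\,d\mu\le\int_Bv_{k,j}\,d\mu+\int_{B(z,r_j)}|h_j-h_j(z)|\,d\mu+\mu(B)\,|h_j(z)-\kappa|.
\]

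Divide these inequalities by $V(x,r_{j-1})\approx V(z,r_j)$. They hold for all $x,z,\kappa$ as above, so we may fix a path in $\mathcal G$ and take $x=\xi_a$, $z=\xi_j$ and $\kappa=H_k$. In view of \eqref{onG}, the quantity $A_{k+l}(e_k+|h_k-\kappa|)(x)$ is then at most a constant times
\[
\sum_{k<i\le j}A_ju_i(\xi_a)+u_{j+1}(\xi_j)+A_{j-1}v_{k,j}(\xi_a)+w_j(\xi_j)+|H_j-H_k|.
\]
For each of these five terms, the sum over $k$ of the squared $L^2(\PP)$ norms is $\lesssim(l+1)\lambda\|f\|_1$. For the first, \eqref{pack} bounds the square by $C\lambda\sum_{k<i\le j}A_ju_i(\xi_a)$, and each $i$ occurs for at most $l+1$ values of $k$. For the second, use $u_{j+1}\le\lambda$ and \eqref{pack}. For the third and the fifth use \eqref{energy}, and for the fourth use \eqref{grad}.

We now sum over $l$, using Minkowski's inequality and $\sum_l\gamma_l\sqrt{l+1}<\infty$. Together with \eqref{I}, \eqref{II} and \eqref{marc}, this proves \eqref{goal}.
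\end{proof}

\subsection{The testing conditions imply the hypothesis of Lemma \ref{T1}}\label{3.2}

Fix $B$, $a$ and $b$ as in the lemma, and write $\nu=\nu_B$, $G=G_B$. We first perturb $\mu$ so that $\nu$ becomes a function. Let $\nu_s$ be the singular part of $\nu$, and for $t>0$ put
\[
d\mu_t(y):=d\mu(y)+t\min\{1,V(y,r_a)\}\,d|\nu_s|(y).
\]
For $r\ge r_a$ we have $\mu_t(B(x,r))\le(1+tC_V|\nu|(E))V(x,r)$. Moreover,
\[
|\theta_k\mu_t(x)-\theta_k1(x)|\lesssim t\,|\nu|(E)/V(x,r_a)\qquad(k\ge a),
\]
and $V(\cdot,r_a)$ is bounded below on $2B$. So we can fix $t$ so small that $\mu_t$ satisfies \eqref{growth}, $\mu_t(4B)\le2\beta\mu(B)$, and $S_{[a,b]}1\le S_{[a,b]}\mu_t+1$ on $2B$.

Now $\nu=f\mu_t$ with $\|f\|_{L^1(\mu_t)}\le C_0\mu(B)$. By \eqref{Tb}, $\mu_t=\mu$ on $G$ and $|f|\le C_0$ almost everywhere on $G$. We run the chain of \S\ref{3.1} for the measure $\mu_t$.

Let $g=\re f=g^+-g^-$. Applying \eqref{Tc} to $F=G\cup\{g<0\}$, we obtain
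\[
\int_Gg^+\,d\mu_t-\int_Eg^-\,d\mu_t\ge\frac{\mu(B)}{C_0}.
\]
Put $\varepsilon=(4C_0\beta)^{-1}$ and $\tilde g=g-\varepsilon1_{4B}$. Let $\widetilde M_k$ be the martingale of $\tilde g$, and let $\mathcal N=\{\min_{a\le k\le b}\widetilde M_k<0\}$. Since $g^+=\tilde g+g^-+\varepsilon1_{4B}$, the second inequality in \eqref{doob} gives
\[
\EE[(g^+1_G)(\xi_a);\ \mathcal N]\le\int_Eg^-\,d\mu_t+\frac{\mu(B)}{2C_0}.
\]
It follows that $\EE[(g^+1_G)(\xi_a);\ \mathcal N^c]\ge\mu(B)/(2C_0)$, and hence
\[
\PP(\{\xi_a\in G\}\setminus\mathcal N)\ge\frac{\mu(B)}{2C_0^2}.
\]

Consider a path in this event, and let $k\in[a,b]$. The value $T_{k-1}\cdots T_a1_{4B}(\xi_k)$ is an average of $1_{4B}$ over points within $2r_k/3$ of $\xi_a\in2B$, so it equals $1$. Therefore $\re M_k=\widetilde M_k+\varepsilon\ge\varepsilon$.

Apply Proposition \ref{CM} with $\lambda$ a constant so large that the exceptional event has measure at most $\mu(B)/(4C_0^2)$. On the remaining paths,
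\[
\varepsilon\,S_{[a,b]}\mu_t(\xi_a)\le S_{[a,b]}\nu(\xi_a)+\lambda\le C_0+\lambda.
\]
These paths start in $G$, where $\xi_a$ has distribution $\mu$. So \eqref{piece} holds with $\eta=(4C_0^2)^{-1}$ and $C_1=1+(C_0+\lambda)/\varepsilon$.

\subsection{Proof of Lemma \ref{T1}}

We use the covering lemma \cite[Theorem 1.2]{He}: in any metric space, a family of balls with bounded radii has a disjoint subfamily whose $5$-fold dilates cover the union of the family. Since $E$ is separable, the subfamily is countable, and $\mu(E\setminus\supp\mu)=0$. As in \cite{NTV}, the covering lemma shows that
\[
\M f(x):=\sup_{r>0}\frac1{\mu(B(x,5r))}\int_{B(x,r)}|f|\,d\mu,\qquad x\in\supp\mu,
\]
is of weak type $(1,1)$ with constant $1$. Hence $\M$ is bounded on $L^p(\mu)$ for $p>1$. With $\varrho_j(x):=\mu(B(x,r_j))/V(x,r_j)\le1$, we have
\begin{equation}\label{AM}
A_j|f|(x)\lesssim\varrho_{j+2}(x)\,\M f(x),\qquad P_k|f|(x)\lesssim\M f(x).
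\end{equation}
Fix $f\in L^p(\mu)$ with $1\le p<\infty$, and let $x\in\supp\mu$ satisfy $0<\M f(x)<\infty$.

\smallskip
\emph{Step 1: doubling scales.} We claim that if $B=B(x,r_j)$ is doubling and $a\le j$, then
\begin{equation}\label{local}
\mu(\{x'\in2B:S_{[a,j]}f(x')\le C\M f(x)\})\ge\tfrac12\eta\,\mu(B).
\end{equation}
Let $f'=f1_{4B}$, so that $\|f'\|_1\le\beta\mu(B)\M f(x)$. Apply \eqref{doob} and Proposition \ref{CM} to $f'$, with $\lambda$ a large multiple of $\M f(x)$. Outside an event of measure at most $\eta\mu(B)/2$, we get
\[
S_{[a,j]}f'(\xi_a)\le\lambda+\lambda\,S_{[a,j]}1(\xi_a).
\]
By \eqref{piece}, $S_{[a,j]}f'\lesssim\M f(x)$ on a subset of $2B$ of measure at least $\eta\mu(B)/2$.

Now let $x'\in2B$. Then $A_i|f-f'|(x')=0$ for $i\le j$. For $i>j$ we have $B(x',r_i)\subset B(x,2r_i)$, and so $A_i|f|(x')\lesssim\M f(x)$. Thus $|\theta_k(f-f')(x')|\lesssim\M f(x)\sum_{l>j-k}\gamma_l$. The last bound in \eqref{conseq} gives $S_{[a,j]}(f-f')(x')\lesssim\M f(x)$, and \eqref{local} follows.

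\smallskip
\emph{Step 2: non-doubling scales.} We claim that if no ball $B(x,r_j)$ with $j\in[j_1,j_2]$ is doubling, then
\begin{equation}\label{chain}
S_{[j_1,j_2]}f(x)\lesssim\M f(x).
\end{equation}
For such $j$ we have $\varrho_j(x)\le q\,\varrho_{j+3}(x)$, where $q=C_V^6/\beta<1$. Hence $\varrho_j(x)\le\min\{1,q^{(j_2-j)/3}\}$ for all $j\ge j_1$. By \eqref{AM}, for $k\in[j_1,j_2]$,
\[
|\theta_kf(x)|\lesssim\M f(x)\sum_{l\ge0}\gamma_l\min\{1,q^{(j_2-k-l-2)/3}\}.
\]
The $\ell^2$ norm of the minimum over $k\le j_2$ is $\lesssim\sqrt{l+1}$. So \eqref{chain} follows from \eqref{sums}.

\smallskip
\emph{Step 3: a good-$\lambda$ inequality.} Fix $a\le b$. Let $\lambda>0$ and $\varepsilon\in(0,1)$, and let $\tau$ be a small multiple of $\varepsilon$. Put
\[
\Sigma:=\{x\in\supp\mu:S_{[a,b]}f(x)>(1+\varepsilon)\lambda,\ \M f(x)\le\tau\lambda\}.
\]
Given $x\in\Sigma$, let $j_0\in[a,b]$ be the largest index with $S_{[j_0,b]}f(x)>(1+\varepsilon/2)\lambda$. Let $j$ be the largest index with $a\le j<j_0$ for which $B_x:=B(x,r_j)$ is doubling, and put $j=a-1$ if there is none. We bound the term $k=j_0$ by \eqref{AM} and the terms $j<k<j_0$ by \eqref{chain}. This gives
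\[
(1+\varepsilon/2)\lambda<S_{[j+1,b]}f(x)\le(1+\varepsilon/2+C\tau)\lambda.
\]
As $\tau$ is small and $x\in\Sigma$, the case $j=a-1$ cannot occur.

For $x'\in2B_x$, \eqref{K3}, \eqref{AM} and \eqref{conseq} give
\[
|S_{[j+1,b]}f(x')-S_{[j+1,b]}f(x)|\lesssim\Big(\sum_{k>j}\omega_{k-j-1}^2\Big)^{1/2}\M f(x)\lesssim\tau\lambda.
\]
Combining this with \eqref{local}, we find a set $F_x\subset2B_x$ with $\mu(F_x)\ge\eta\mu(B_x)/2$ on which
\[
\lambda<S_{[a,b]}f\le(1+\varepsilon)\lambda.
\]

Choose points $x_i\in\Sigma$ such that the balls $2B_{x_i}$ are disjoint and the balls $10B_{x_i}$ cover $\Sigma$. Write $N(\lambda)=\mu(\{S_{[a,b]}f>\lambda\})$ and $K=2\beta/\eta$. Then
\[
\mu(\Sigma)\le\beta\sum_i\mu(B_{x_i})\le K\sum_i\mu(F_{x_i})\le K\big(N(\lambda)-N((1+\varepsilon)\lambda)\big).
\]
The subtraction is legitimate because $S_{[a,b]}f\le\sum_{k=a}^bP_k|f|\in L^p(\mu)$. It follows that
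\[
N((1+\varepsilon)\lambda)\le\frac K{K+1}\,N(\lambda)+\mu(\{\M f>\tau\lambda\}).
\]

Since $K$ does not depend on $\varepsilon$, we may choose $\varepsilon$ with $(1+\varepsilon)^pK<K+1$. If $p>1$, we multiply by $\lambda^{p-1}$, integrate, and absorb the first term on the right. This gives $\|S_{[a,b]}f\|_p\lesssim_p\|\M f\|_p\lesssim_p\|f\|_p$. If $p=1$, we multiply by $\lambda$ and take the supremum, which gives $\sup_\lambda\lambda N(\lambda)\lesssim\|f\|_1$. Letting $a\to-\infty$ and $b\to\infty$ completes the proof. \qed

\subsection{Conclusion of Theorem \ref{main}}

The boundedness of $S$ follows from \S\ref{3.2} and Lemma \ref{T1}. For the converse, take $\nu_B=1_B\mu$ and $G_B=\{x\in B:S1_B(x)\le C_0\}$. Any one of the stated bounds gives $\mu(G_B)\ge\mu(B)/2$ for large $C_0$. Then \eqref{Ta}--\eqref{Tc} hold. \qed

\section{Theorem \ref{main} when $E$ is a closed subset of Euclidean space}\label{sec.4}

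\subsection{Proof of Theorem \ref{adr}}

We take $\mu=\sigma$, $V(x,r)=Cr^n$ and $\HH=L^2(\Omega,\delta^{-n-1}dY)$. Let
\[
\chi_Q(x):=\min\{1,\dist(x,E\setminus Q)/\ell(Q)\},\qquad
s_k(x,y):=\sum_{Q:\ \ell(Q)\in\{r_k,2r_k\}}\chi_Q(x)\,1_{\U_Q}\psi(\cdot,y),
\]
where $\chi_Q=1$ if $Q=E$. For each $x$ at most two terms of the sum are non-zero.

We have $\|1_{\U_Q}\|_\HH\lesssim1$. If $Y\in\U_Q$, $y\in E$ and $\dist(x,Q)\lesssim\ell(Q)$, then $\delta(Y)\approx\ell(Q)$ and $|Y-y|\approx\ell(Q)+|x-y|$. Hence \eqref{K1} holds, and \eqref{K2} holds for large $l$, if we take admissible majorants of
\[
\gamma_l=C\gamma(\min\{1,C4^{-l}\}),\qquad\omega_l=C\omega(\min\{1,C4^{-l}\})+C2^{-l}.
\]
For the remaining $l$, \eqref{K2} follows from \eqref{K1} and \eqref{stable}. Since $\chi_Q$ is $\ell(Q)^{-1}$-Lipschitz, \eqref{K3} holds as well. Finally, \eqref{integrals} gives \eqref{sums}.

Let $B$ be a ball of $E$. Choose a dyadic cube $Q\subset B$ with $\ell(Q)\approx\min\{r(B),\diam E\}$, so that $\sigma(Q)\approx\sigma(B)$. Put
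\[
\nu_B:=1_Q\nu_Q,\qquad G_B:=\{x\in G_Q:\dist(x,E\setminus Q)>\tau\ell(Q)\}.
\]
By \eqref{thin} and \eqref{Qb}, we can fix $\tau$ so that $|\nu_Q|(G_Q\setminus G_B)\le\sigma(Q)/(2C_0)$. Then \eqref{Ta}, \eqref{Tc} and the first part of \eqref{Tb} hold, with a larger constant.

To check the second part of \eqref{Tb}, let $x\in G_B$. Only boundedly many $k$ satisfy $\ell(Q)/2<r_k\le r(B)$ and $s_k\neq0$. For each of them $|\theta_k\nu_B(x)|\lesssim1$. For the $k$ with $2r_k\le\ell(Q)$, the bounded overlap of the regions $\U_{Q'}$ with $Q'\ni x$ gives
\[
\sum_{2r_k\le\ell(Q)}|\theta_k\nu_Q(x)|^2\lesssim\mathcal S_Q\nu_Q(x)^2\le C_0^2.
\]
Also, by \eqref{Qa},
\[
|\theta_k(\nu_Q-\nu_B)(x)|\lesssim\sum_{l:\ r_{k+l}>\tau\ell(Q)}\gamma_l,
\]
and by \eqref{conseq} the squares of these quantities have bounded sum over the same $k$. Hence $S^{r(B)}\nu_B(x)\lesssim1$.

Theorem \ref{main} now applies. Since $\int\chi_Q^2\,d\sigma\gtrsim\ell(Q)^n$, we obtain
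\[
\sum_Q\iint_{\U_Q}|\Theta f|^2\frac{dY}\delta\lesssim\sum_Q\int\chi_Q^2\,d\sigma\iint_{\U_Q}|\Theta f|^2\frac{dY}{\delta^{n+1}}\le\|Sf\|_2^2\lesssim\|f\|_2^2.
\]
If $E$ is unbounded, this is \eqref{sfe}. If $E$ is bounded, the region $\{\delta\ge c\diam E\}$ remains. There $|\Theta f|\lesssim\delta^{-n}\|f\|_1$, so its contribution is $\lesssim(\diam E)^{-n}\|f\|_1^2\lesssim\|f\|_2^2$. \qed

\subsection{General closed sets}

Let $E\subset\R^N$ be closed, and let $\mu$ be a measure on $E$ with $\mu(B(x,r))\le Cr^m$. Suppose that $\psi$ satisfies \eqref{psi1} and \eqref{psi2}, with $m$ in place of $n$, and that \eqref{integrals} holds. The operator studied in \cite{MMV2}, for H\"older kernels, is
\[
\mathcal Cf(x)=\Big(\int_{\Gamma(x)}|\Theta(f\mu)(Y)|^2\frac{dY}{\delta(Y)^N}\Big)^{1/2},\qquad\Gamma(x)=\{Y:|Y-x|<2\delta(Y)\}.
\]
We show that Theorem \ref{main} applies to it. We have $\mathcal C=S$ for
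\[
\HH=L^2(\delta^{-N}dY),\qquad s_k(x,y)=1_{\Gamma(x)\cap\{r_{k-1}<\delta\le r_k\}}\psi(\cdot,y).
\]
Conditions \eqref{K1} and \eqref{K2} follow as before.

For \eqref{K3}, let $|x-x'|\le h\le r_k$ and $u(Y)=2\delta(Y)-|Y-x|$. The part of $\Gamma(x)\triangle\Gamma(x')$ in the layer $\{r_{k-1}<\delta\le r_k\}$ lies in $\{|u|\le h\}\cap B(x,4r_k)$. Cover it by $C_N$ pieces such that, on each piece, the direction from $Y$ to some nearest point of $E$ is within $1/8$ of a fixed unit vector $v$. For $Y$ in such a piece and $0<s\le r_{k-1}$, we have $\delta(Y+sv)\le\delta(Y)-7s/8$, and so $u(Y+sv)\le u(Y)-3s/4$. Thus the piece meets each segment of length $r_{k-1}$ parallel to $v$ in a set of length at most $8h/3$. By Fubini's theorem its volume is $\lesssim hr_k^{N-1}$. This gives \eqref{K3} with the factor $C2^{-l}\lesssim\omega_l$.

The main theorem of \cite{MMV2} makes the following assumptions on each closed ball $B'$ that is doubling (with dilation $10$) and has small boundary, both with large parameters. There is a measure $\nu$ supported in $B'$ with $\nu(B')=\mu(B')$ and $|\nu|(B')\lesssim\mu(B')$. Sets of $\mu$-measure at most $\varepsilon_0\mu(B')$ have $|\nu|$-measure at most $\mu(B')/16$. The truncated square function of $\nu$ satisfies a weak type bound on $B'\setminus U$, where $|\nu|(U)\le\mu(B')/16$.

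These assumptions imply ours. Given a ball $B$ that is doubling in our sense, there is such a concentric ball $B'$ with $r(B)\le r(B')\le\frac32r(B)$. This follows from the weak type $(1,1)$ inequality on the line, applied to the image of $\mu|_{3B}$ under the distance to the centre. To obtain $G_B$, remove from $B'$ the set $U$, a $\mu$-null set carrying the singular part of $\nu$, and the points where $|d\nu/d\mu|$ or the truncated square function exceeds $C_0$. For large $C_0$ we have $|\nu|(B'\setminus G_B)\le\mu(B')/8$. By Remark \ref{rem.acc}, \eqref{Ta}--\eqref{Tc} hold with $\nu_B=\nu$.

\section{Proof of Theorem \ref{sharp}}\label{sec.5}

Let $\Lambda(t)=(1-|t|)_+$ and $\Lambda_k(t)=r_k^{-1}\Lambda(t/r_k)$. Then $\widehat\Lambda(\zeta)=(\sin\pi\zeta/\pi\zeta)^2$ and $\sum_{i\in\Z}\Lambda(t+i)=1$. So $\Lambda_k*g$ is the mean value of $g$ whenever $g$ has period $r_k$. Put
\[
f_N(y):=\sum_{j=-N}^0\cos(2\pi y/r_j),\qquad\|f_N1_{[-1,2]}\|_2^2=\tfrac32(N+1).
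\]

In part (i) it is enough to verify \eqref{K1}--\eqref{K3} up to a constant factor. Since $\omega_l\ge2^{-l}\omega_0$, Lipschitz regularity at scale $r_k$ is always sufficient. In both examples $s_k(x,y)=0$ when $k\le0$ and $|x-y|\ge1$. Hence $S$ is unbounded on $L^2$ as soon as
\begin{equation}\label{blow}
\frac1N\sum_{k=-N}^0\Big|\int_0^1\theta_kf_N\,dx\Big|^2\longrightarrow\infty\qquad(N\to\infty).
\end{equation}

\subsection{The smoothness condition}

Suppose that $\sum\omega_l/\sqrt{l+1}=\infty$. We may assume $\omega_l\to0$, since otherwise we can replace $\omega_l$ by $c(l+1)^{-1/2}$. Put $c_m=\omega_{2^{m+1}}-\omega_{2^{m+2}}\ge0$. Since $\omega_{2^{m+1}}=\sum_{i\ge m}c_i$, we have $\sum_m2^{m/2}c_m=\infty$.

We use the complex Riesz products of Salem and Zygmund (see \cite[Chapter V]{Z}):
\[
W_m(t):=\operatorname{Im}\prod_{2^m\le l<2^{m+1}}\big(1+i\,2^{-m/2}\cos(2\pi4^lt)\big),\qquad W:=\sum_{m\ge0}c_mW_m.
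\]
Then $|W_m|\le\sqrt e$ and $|W_m'|\lesssim4^{2^{m+1}}$. If $|t-t'|\le4^{-l}$, admissibility gives
\[
|W(t)-W(t')|\lesssim\sum_{2^{m+1}\ge l}c_m+\sum_{2^{m+1}<l}\omega_{2^{m+1}}4^{2^{m+1}-l}\lesssim\omega_l.
\]
So $s_k(x,y):=\Lambda_k(x-y)W(y/r_k)$ is a constant multiple of a $(\gamma,\omega)$-kernel.

The frequencies $\sum\epsilon_l4^l$ with $\epsilon_l\in\{-1,0,1\}$ are all distinct. Hence $W$ has period $1$ and mean zero, and the coefficient of $\cos(2\pi4^lt)$ in $W$ is $2^{-m/2}c_m$ for $2^m\le l<2^{m+1}$. It follows that $\theta_k1=0$, and so $S^{r(B)}1_{4B}=0$ on $B$. This gives \eqref{Ta}--\eqref{Tc}.

On the other hand, for every $L$ and all $k$ with $-N+2^L\le k\le0$,
\[
\int_0^1\theta_kf_N\,dx=\int_0^1W(y/r_k)f_N(y)\,dy\ge\frac12\sum_{m<L}2^{m/2}c_m.
\]
This proves \eqref{blow}.

\subsection{The decay condition}

Suppose that $\sum\gamma_l\sqrt{l+1}=\infty$, and let $\alpha_m=\sum_{2^m\le l<2^{m+1}}\gamma_l\sqrt l$. With $\alpha_m'=\min\{\alpha_m,1\}$, put
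\[
c_m:=\frac{\alpha'_m}{1+\alpha'_0+\dots+\alpha'_m},\qquad\gamma_l':=\frac{c_m}{\alpha_m}\,\gamma_l\le\gamma_l\quad(2^m\le l<2^{m+1}).
\]
By the Abel-Dini theorem, $\sum c_m=\infty$ and $\sum c_m^2<\infty$. Therefore
\begin{equation}\label{gammaprime}
\sum_{l\ge1}\gamma_l'\sqrt l=\infty,\qquad
\sum_{i\ge1}\Big(\sum_{l\ge i}\gamma_l'\Big)^2\le\sum_{m\ge0}\Big(\sum_{j\ge m}2^{(m-j)/2}c_j\Big)^2<\infty.
\end{equation}

For $k<0$ and $1\le l\le-k$ let
\[
g_{k,l}(x):=\sum_{k<j\le0}\big(\widehat\Lambda(4^{k-j})-\widehat\Lambda(4^{k+l-j})\big)\cos(2\pi x/r_j).
\]
Since $\widehat\Lambda$ vanishes at the non-zero integers, $g_{k,l}=(\Lambda_k-\Lambda_{k+l})*f_N$ whenever $N\ge-k$. Also $|g_{k,l}'|\lesssim1/r_k$, and the coefficients with $k<j\le k+l$ are at least $1/2$. The $L^1$ and $L^2$ norms of a lacunary trigonometric polynomial are comparable \cite[Chapter V, \S8]{Z}. Hence $\int_0^1|g_{k,l}|\,dx\ge c\sqrt l$.

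Define $s_k=0$ for $k\ge0$, and for $k<0$ put
\[
s_k(x,y):=\sum_{l=1}^{-k}\gamma_l'\,\frac{g_{k,l}(x)}{\sqrt{1+g_{k,l}(x)^2}}\,(\Lambda_k-\Lambda_{k+l})(x-y).
\]
Since $\sum\gamma_l'<\infty$, this kernel is bounded by $CP_k$. It satisfies \eqref{K2} and \eqref{K3} with the factor $C4^{-l}$.

Again $\theta_k1=0$. If $r_b\le r(B)<r_{b+1}$ and $k\le b$, then on $B$ we have
\[
|\theta_k1_{4B}|=|\theta_k1_{\R\setminus4B}|\le\sum_{l>b-k}\gamma_l'.
\]
So \eqref{gammaprime} gives \eqref{Ta}--\eqref{Tc}. Finally, for $-N\le k<0$,
\[
\int_0^1\theta_kf_N\,dx=\sum_{l=1}^{-k}\gamma_l'\int_0^1\frac{g_{k,l}^2}{\sqrt{1+g_{k,l}^2}}\,dx\ge\sum_{l=1}^{-k}\gamma_l'\,(c\sqrt l-1).
\]
The right side tends to infinity as $k\to-\infty$. This proves \eqref{blow} and completes the proof of (i).

\begin{remark}\label{transfer}
A scalar kernel $(s_k)$ on $\R$ defines a kernel on $(\R^2\setminus\R)\times\R$ by $\psi((x,t),y)=s_k(x,y)$ for $r_k\le t<r_{k+1}$, and $\psi=0$ for $t<0$. The left side of \eqref{sfe} then equals $(\log4)\|Sf\|_2^2$. For the two examples above, the same tail estimates show that $\mathcal S_Q1_{CQ}\lesssim1$ on $Q$ if $C$ is large. So both conditions in \eqref{integrals} are sharp in Theorem \ref{adr} as well.
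\end{remark}

\subsection{The endpoint $p=1$}

Let $w(t)=(\dist(t,\Z)-1/4)_+$. Put $s_k(x,y)=\Lambda_k(x-y)w(y/r_k)$ for $k\ge0$, and $s_k=0$ for $k<0$. Define $\psi$ as in Remark \ref{transfer}. It is Lipschitz in $y$ at scale $\delta(X)$ and is supported where $|X-y|\lesssim\delta(X)$, so it satisfies the kernel conditions of \cite{GM}.

For a dyadic interval $Q=[y_Q,y_Q+\ell(Q))$ let
\[
b_Q=1_Q\quad\text{if }\ell(Q)<1,\qquad b_Q=4\ell(Q)\,1_{[y_Q,\,y_Q+1/4)}\quad\text{if }\ell(Q)\ge1.
\]
If $1\le r_k\le\ell(Q)$, then $y_Q\in r_k\Z$, so $w(\cdot/r_k)$ vanishes on the support of $b_Q$. Thus $\theta_kb_Q=0$ whenever $r_k\le\ell(Q)$. Only boundedly many other scales meet $\Gamma_Q(x)$, and for them $|\theta_kb_Q|\le\ell(Q)/r_k\le1$. Hence $\mathcal S_Qb_Q\le C$ on $Q$.

However, $\theta_k1=\int_0^1w\,dt>0$ for every $k\ge0$. So $(S1_{[-2R,2R]})^2\gtrsim\log R$ on $[-R,R]$ for large $R$, and \eqref{sfe} fails. \qed

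\begin{thebibliography}{AHLMT}

\bibitem[AHLMT]{AHLMT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and Ph. Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\R^n$}, Ann. of Math. 156 (2002).

\bibitem[CO]{CO} R. V. Chacon and D. S. Ornstein, \emph{A general ergodic theorem}, Illinois J. Math. 4 (1960).

\bibitem[Ch]{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. 60/61 (1990).

\bibitem[CJ]{CJ} M. Christ and J.-L. Journ\'e, \emph{Polynomial growth estimates for multilinear singular integral operators}, Acta Math. 159 (1987).

\bibitem[CM]{CM} R. R. Coifman and Y. Meyer, \emph{Nonlinear harmonic analysis, operator theory and P.D.E.}, in: Beijing Lectures in Harmonic Analysis, Princeton Univ. Press, 1986.

\bibitem[DJS]{DJS} G. David, J.-L. Journ\'e and S. Semmes, \emph{Op\'erateurs de Calder\'on-Zygmund, fonctions para-accr\'etives et interpolation}, Rev. Mat. Iberoamericana 1 (1985).

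\bibitem[GH]{GH} A. Grau de la Herr\'an and S. Hofmann, \emph{Generalized local $Tb$ theorems for square functions, and applications}, arXiv:1212.5870.

\bibitem[GHy]{GHy} A. Grau de la Herr\'an and T. Hyt\"onen, \emph{Dyadic representation and boundedness of nonhomogeneous Calder\'on-Zygmund operators with mild kernel regularity}, Michigan Math. J. 67 (2018).

\bibitem[GM]{GM} A. Grau de la Herr\'an and M. Mourgoglou, \emph{A local $Tb$ theorem for square functions in domains with Ahlfors-David regular boundaries}, arXiv preprint, October 2012.

\bibitem[He]{He} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem[H]{H} S. Hofmann, \emph{A local $Tb$ theorem for square functions}, Proc. Sympos. Pure Math. 79, Amer. Math. Soc., 2008.

\bibitem[HMMM]{HMMM} S. Hofmann, D. Mitrea, M. Mitrea and A. J. Morris, \emph{$L^p$-square function estimates on spaces of homogeneous type and on uniformly rectifiable sets}, Mem. Amer. Math. Soc. 245 (2017).

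\bibitem[Hy]{Hy} T. Hyt\"onen, \emph{A framework for non-homogeneous analysis on metric spaces, and the RBMO space of Tolsa}, Publ. Mat. 54 (2010).

\bibitem[HM]{HM} T. Hyt\"onen and H. Martikainen, \emph{Non-homogeneous $Tb$ theorem and random dyadic cubes on metric measure spaces}, J. Geom. Anal. 22 (2012).

\bibitem[HN]{HN} T. Hyt\"onen and F. Nazarov, \emph{The local $Tb$ theorem with rough test functions}, Adv. Math. 372 (2020).

\bibitem[LM]{LM} M. T. Lacey and H. Martikainen, \emph{Local $Tb$ theorem with $L^2$ testing conditions and general measures: square functions}, arXiv:1308.4571.

\bibitem[Li]{Li} K. Li, \emph{The $T1$ theorem under Dini regularity}, arXiv:2611.30870.

\bibitem[MM]{MM} H. Martikainen and M. Mourgoglou, \emph{Boundedness of non-homogeneous square functions and $L^q$ type testing conditions with $q\in(1,2)$}, arXiv:1401.5457.

\bibitem[MMO]{MMO} H. Martikainen, M. Mourgoglou and T. Orponen, \emph{Square functions with general measures II}, arXiv:1305.6865.

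\bibitem[MMV1]{MMV1} H. Martikainen, M. Mourgoglou and E. Vuorinen, \emph{A new approach to non-homogeneous local $Tb$ theorems}, arXiv:1511.00528.

\bibitem[MMV2]{MMV2} H. Martikainen, M. Mourgoglou and E. Vuorinen, \emph{Non-homogeneous square functions on general sets: suppression and big pieces methods}, arXiv:1606.04309.

\bibitem[McM]{McM} A. McIntosh and Y. Meyer, \emph{Alg\`ebres d'op\'erateurs d\'efinis par des int\'egrales singuli\`eres}, C. R. Acad. Sci. Paris 301 (1985).

\bibitem[MMP]{MMP} A. Merlo, M. Mourgoglou and C. Puliatti, \emph{Local $Tb$ theorems with applications to the Neumann problem and caloric measure}, arXiv:2610.40135.

\bibitem[NTV]{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{Weak type estimates and Cotlar inequalities for Calder\'on-Zygmund operators on nonhomogeneous spaces}, Int. Math. Res. Not. (1998).

\bibitem[R]{R} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. 68 (1962).

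\bibitem[Se]{Se} S. Semmes, \emph{Square function estimates and the $T(b)$ theorem}, Proc. Amer. Math. Soc. 110 (1990).

\bibitem[T1]{T1} X. Tolsa, \emph{Littlewood-Paley theory and the $T(1)$ theorem with non-doubling measures}, Adv. Math. 164 (2001).

\bibitem[T2]{T2} X. Tolsa, \emph{Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calder\'on-Zygmund Theory}, Birkh\"auser, 2014.

\bibitem[ZK]{ZK} P. Zorin-Kranich, \emph{Intrinsic square functions with arbitrary aperture}, arXiv:1605.02936.

\bibitem[Z]{Z} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed., Cambridge Univ. Press, 1959.

\end{thebibliography}

\end{document}
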